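# LIMIT LAWS FOR MATCHING WITH SHIFT BETWEEN DIFFERENT ONE-DIMENSIONAL GIBBS MEASURES

Claude

*Autonomous unpublished manuscript*

We find the asymptotic distribution of the maximal overlap of two independent Gibbsian sequences, without assuming that their laws are close to each other. There are three regimes, separated by an explicit condition on the pressure. In each of them the law is of discrete Gumbel type. At the transition its intensity acquires a Gaussian factor, and beyond the transition the overlap is $c\log n-c'\log\log n+O(1)$, with explicit $c,c'>0$. For a sequence matched with itself we prove a compound Poisson approximation with polynomial error. In both settings we obtain the exact almost sure fluctuations on the scale $\log\log n$.

**1. Introduction.** To decide whether a long pattern shared by two sequences is significant, one needs the distribution of the longest pattern that they share by chance. The two sequences may have memory, and they may come from quite different sources. Gibbs measures with exponentially decaying interactions are a natural class in which to study both effects.

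Collet, Giardinà and Redig [7] showed that the maximal overlap of a Gibbsian sequence of length $n$ with itself, or with an independent copy, is $\alpha^{-1}\log n$ up to a tight error, where $\alpha$ is a difference of pressures. For two different measures they computed the expected number of matches, and observed that it need not predict the maximal overlap. Strong laws for one measure were later proved in [4, 20]. They were refined in [13, 18], where the sufficient and the necessary conditions for a long match differ by powers of $\log n$ (except for maps such as the doubling map in [13]). The lower bounds of [13] allow two measures, under an additional condition comparing them.

Limit distributions are known when the two laws are not too different: see [2] for i.i.d. letters and Karlin and Ost [12] for uniformly mixing sequences. Poisson and compound Poisson approximations for counts of matches are given in [14] for i.i.d. letters and in [19] for repeats in a Markov chain. For general pairs of laws, Arratia and Waterman [3] discovered a phase transition in the coefficient of $\log n$, which they computed in the i.i.d. and Markov cases. The Gumbel laws for alignment scores in [8, 10] assume a condition that keeps one strictly on the first moment side of this transition. The work closest to ours is that of Neuhauser [15]. For i.i.d. letters she extended the range of the Poisson approximation, showed that for two letters the transition also takes place at the level of distributions, and conjectured the same for every finite alphabet.

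In this paper we obtain the limit law for every pair of Gibbs measures in the class of [7], and for all lengths $n,m$ such that $\log m/\log n$ has a positive finite limit (Theorem 4.1). In particular, the distributional transition occurs for every finite alphabet whose letters have positive probabilities. To our knowledge, the general critical and supercritical laws are new already for i.i.d. letters. For a single sequence we replace the tightness theorem of [7] by a compound Poisson approximation with a rate (Theorem 3.1), a Gibbsian counterpart of [14, 19]. Finally we prove an integral test (Theorem 5.1). For our class of measures it closes the gap in [13, 18] for matches occurring infinitely often, and it remains valid beyond the transition.

Beyond the transition, the moments of the number of matches are dominated by patterns that are unlikely to appear in one string but occur very often in the other. We therefore condition on the second string, and show that the probability of hitting its set of patterns is concentrated. This reduces the problem to fractional moments of sums of cylinder probabilities, which we compute with transfer operators. Sorting matches by the type of the pattern is an idea from [3, 15]. The Mellin analysis, with its periodic terms, resembles the computation of the expected number of common words of two Markov sources in [11]. The constant that accounts for clustering is constructed in the manner of Pickands [17].

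Section 2 contains the notation and three lemmas. Section 3 treats one sequence, Section 4 two independent sequences, and Section 5 the almost sure behavior.

**2. Definitions and preliminaries.** The alphabet $\mathcal A$ is finite and has at least two letters. Positive constants $c,C$ may change from line to line. We write $a\approx b$ if $a/b$ is bounded away from $0$ and $\infty$.

2.1. *Patterns and shift-matches.* We write $x_a^b=x_a\cdots x_b$, and $\mathbb P(w)=\mathbb P(\sigma_1^k=w)$ for a pattern $w\in\mathcal A^k$.

DEFINITION 2.1. The number of shift-matches of length $k$ is
$$N(\sigma,n,k)=\#\{(i,j):0\le i<j\le n-k,\ \sigma_{i+1}^{i+k}=\sigma_{j+1}^{j+k}\},$$
and $M(\sigma,n)$ is the largest $k$ for which it is positive. For two sequences, $M(\sigma,\eta,n,m)$ is the length of the longest pattern occurring in both $\sigma_1^n$ and $\eta_1^m$.

2.2. *Gibbs measures.* Let $U,V$ be translation-invariant interactions on $\mathcal A^{\mathbb Z}$ with exponential decay. That is, $\sum_{B\ni0}e^{c\operatorname{diam}B}\|U(B,\cdot)\|_\infty<\infty$ for some $c>0$, and likewise for $V$. Let $\mathbb P,\mathbb Q$ be their Gibbs measures, and let $\sigma,\eta$ be independent with laws $\mathbb P,\mathbb Q$. We use the following standard facts [6, 7, 16].

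Let $T$ be the shift on $\mathcal A^{\mathbb N}$. The function $\phi(x)=\log\mathbb P(\sigma_1=x_1\mid\sigma_2^\infty=x_2^\infty)$ has a Hölder continuous version, as does the corresponding function $\psi$ for $\mathbb Q$. With $\psi_k=\sum_{j<k}\psi\circ T^j$ and $w\in\mathcal A^k$,
$$\mathbb Q(w)=\int e^{\psi_k(wy)}\,d\mathbb Q(y),\qquad \mathbb Q(x_1^k)\approx e^{\psi_k(x)},\qquad \mathbb Q(uw)\approx\mathbb Q(u)\mathbb Q(w),\tag{2.1}$$
and similarly for $\mathbb P$. Both measures have *finite energy*: the conditional probability of a letter given all the others is bounded away from $0$, and is therefore at most some $\rho<1$. Both are exponentially mixing: if $B$ depends on the sites $\le0$ and $B'$ on the sites $\ge d\ge1$, then
$$|\mathbb P(B\cap B')-\mathbb P(B)\mathbb P(B')|\le Ce^{-cd}\,\mathbb P(B)\mathbb P(B').\tag{2.2}$$

2.3. *Thermodynamic quantities.* The pressure is $p(U)=\lim k^{-1}\log\sum_{w\in\mathcal A^k}\exp(-\sum_{B\subseteq[1,k]}U(B,w))$. Put
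$$F(s,t)=sp(U)+tp(V)-p(sU+tV),\qquad f(t)=F(1,t),\qquad v(t)=-f''(t).$$
Then $-F(s,t)$ is the topological pressure of $s\phi+t\psi$, and, locally uniformly in $(s,t)$,
$$\sum_{w\in\mathcal A^k}\mathbb P(w)^s\mathbb Q(w)^t\approx e^{-kF(s,t)}.\tag{2.3}$$
The function $F$ is real analytic and concave, its first partial derivatives are positive, and
$$F=s\,\partial_sF+t\,\partial_tF-h,\tag{2.4}$$
where $h=h(s,t)>0$ is the entropy of the Gibbs measure of $sU+tV$. We have $f(0)=0$. Either $\psi$ is cohomologous to a constant and $v\equiv0$, or $v>0$ everywhere ([16], Chapter 4).

For a single measure put $\alpha_s=p(U)-p(sU)/s$ and $\alpha=\alpha_2$. Then $\sum_w\mathbb P(w)^s\approx e^{-sk\alpha_s}$. By (2.4), $\alpha_s$ is strictly increasing in $s>0$, so $\alpha>\alpha_1=0$.

Fix a letter $a$ and let $\beta=\psi(aaa\cdots)$. Let $\Xi$ be the group of all $\xi\in\mathbb R$ such that $e^{i\xi(\psi-\beta)}=(\chi\circ T)/\chi$ for some Hölder function $\chi$ of modulus one. If $v>0$, Livšic's theorem gives a point $x=T^lx$ with $\psi_l(x)\ne l\beta$, and $\xi(\psi_l(x)-l\beta)\in2\pi\mathbb Z$ for all $\xi\in\Xi$. Hence either $\Xi=\{0\}$ (the *nonlattice* case) or $\Xi$ is infinite cyclic (the *lattice* case).

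For complex $z$, let $\mathcal L_z\chi(x)=\sum_{b\in\mathcal A}e^{(\phi+z\psi)(bx)}\chi(bx)$, acting on Hölder functions. We use the Ruelle–Perron–Frobenius theorem and its complex version in the following form ([16], Theorems 2.2 and 4.5, Proposition 4.6). Let $t,\xi$ be real.

- If $\xi\in\Xi$, then $\mathcal L_{z+i\xi}^j=e^{ij\xi\beta-jf(z)}(\Pi_{z,\xi}+O(e^{-cj}))$ in operator norm, uniformly for $z$ in a complex neighborhood of $t$. Here $f$ and the projections $\Pi_{z,\xi}$ are analytic in $z$.
- If $\xi\notin\Xi$, then $\|\mathcal L_{z+i\xi}^j\|\le Ce^{-j(f(t)+c)}$ for $z$ near $t$.

2.4. *Blocks.* We shall always have $k\approx\log n\approx\log m$. A quantity is *negligible* if it is $O(n^{-c})$ for some $c>0$. Put $K=\lfloor n^\delta\rfloor$, where $\delta>0$ is small. Finitely many terms of the form $K^Ce^{-ck}$ will appear, with $c,C$ independent of $\delta$. We choose $\delta$ so that all of them are negligible and $K^2\le\min(n,m)$.

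Place in $[1,n]$, starting from the left, $I=\lfloor n/(K+k^2)\rfloor$ consecutive intervals of length $K+k^2$. The first $K+2k$ letters of $\sigma$ in the $i$th interval form the *block* $X_i$. The first $K$ sites of each interval are called *regular*, and the other sites of $[0,n]$ *irregular*. There are at most $Cnk^2/K$ irregular sites. By (2.2), the law of $(X_1,\dots,X_I)$ is at negligible total variation distance from the product of its marginals. The blocks $Y_1,\dots,Y_J$ of $\eta_1^m$ are defined in the same way, with the same $K$.

A *head* for two blocks $x,y$ is a pair $(a,b)\in[1,K]^2$ with
$$x_a\ne y_b,\qquad x_{a+1}^{a+k}=y_{b+1}^{b+k}.$$
Let $D(x,y)$ be the number of heads. Define
$$q_a(x)=\mathbb Q(x_{a+1}^{a+k})-\mathbb Q(x_a^{a+k}),\qquad S_L=q_1+\dots+q_L.\tag{2.5}$$
Thus $q_a(x)$ is the probability that $(a,b)$ is a head when $y$ has law $\mathbb Q$. By finite energy, $q_a(x)\approx\mathbb Q(x_{a+1}^{a+k})$. The dependence on $k$ is suppressed. Inside an expectation, $q_a$ and $S_L$ are evaluated at $\sigma$.

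2.5. *Useful lemmas.*

LEMMA 2.2. *Fix $L\ge1$ and $t,\xi\in\mathbb R$. The following hold as $k\to\infty$, uniformly for $z$ in a complex disc around $t$.*

1. *If $\xi\in\Xi$, then $e^{kf(z)-ik\xi\beta}\,\mathbb ES_L^{z+i\xi}=A_L(z+i\xi)+O(e^{-ck})$, where $A_L$ is analytic. On the real axis $A_L$ is positive.*
2. *If $\xi\notin\Xi$, then $|\mathbb ES_L^{z+i\xi}|\le Ce^{-k(f(\operatorname{Re}z)+c)}$.*

PROOF. By (2.1), $B_k=\log S_L-\psi_k$ is bounded uniformly in $k$. Let $0\le a'\le a\le L<r\le k/2$. The first formula of (2.1) and Hölder continuity give
$$\log\mathbb Q(x_{a'+1}^{a+k})-\psi_k(x)=-\psi_{a'}(x)+\log\mathbb Q(x_{k-r+1}^{a+k})-\psi_r(T^{k-r}x)+O(e^{-cr}).$$
Up to $O(e^{-cr})$, the right side is a function of $(x_1^r,x_{k-r+1}^{k+r})$ that does not depend on $k$. Now $e^{B_k}$ is a fixed signed sum of exponentials of these bounded quantities, and it is bounded below. So there are functions $b_r$, independent of $k$, with
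$$B_k(x)=b_r(x_1^r,x_{k-r+1}^{k+r})+O(e^{-cr}).$$
For bounded $z$ it follows, using (2.3) for the error, that
$$\mathbb ES_L^z=\sum_{u\in\mathcal A^r,\,u'\in\mathcal A^{2r}}e^{zb_r(u,u')}\int\mathbb 1_{[u']}\,e^{z\psi_r}\,\mathcal L_z^{k-r}\mathbb 1_{[u]}\,d\mathbb P+O(e^{-cr-kf(\operatorname{Re}z)}),\tag{2.6}$$
where $[u]$ is the cylinder of $u$. The number of terms, the Hölder norms of the $\mathbb 1_{[u]}$, and $|e^{z\psi_r}|$ are at most $C^r$.

If $\xi\in\Xi$, we insert the spectral decomposition and obtain
$$e^{kf(z)-ik\xi\beta}\,\mathbb ES_L^{z+i\xi}=A_{L,r}(z)+O(C^re^{-ck})+O\big(e^{-cr+k[\operatorname{Re}f(z)-f(\operatorname{Re}z)]}\big),$$
with $A_{L,r}$ analytic and independent of $k$. Take $\varepsilon k\le r\le2\varepsilon k$, choosing first $\varepsilon$ and then the disc small. Both errors are then exponentially small in $k$. Using the same $r$ for $k$ and $k+1$ shows that successive values of the left side differ by $O(e^{-ck})$. This gives the convergence in statement 1, and positivity follows from (2.3). Statement 2 follows from (2.6) with the same choice of $r$. □

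Put $A=A_1(1)$ and $z_k=\sum_{w\in\mathcal A^k}\mathbb P(w)\mathbb Q(w)$. Since $\mathbb Eq_1=z_k-z_{k+1}$, we have
$$\mathbb Eq_1=Ae^{-kf(1)}(1+O(e^{-ck})),\qquad A=(1-e^{-f(1)})\lim_{k\to\infty}e^{kf(1)}z_k.\tag{2.7}$$

LEMMA 2.3. *Suppose $v>0$. Fix $L$, and let $t$ range over a compact set. Under the probability measure proportional to $S_L^t\,d\mathbb P$, the distribution function of $\log S_L$ differs by at most $C_Lk^{-1/2}$ from that of the normal law with mean $-kf'(t)$ and variance $kv(t)$. In particular,*
$$\sup_{u\in\mathbb R}\mathbb E\big[S_L^t\,\mathbb 1\{u\le\log S_L\le u+1\}\big]\le C_Lk^{-1/2}e^{-kf(t)}.\tag{2.8}$$
*The bound (2.8) also holds with $\mathbb Q(\sigma_1^k)$ in place of $S_L$.*

PROOF. The analytic functions $e^{kf(z)}\mathbb ES_L^z$ are uniformly bounded near the compact set, and bounded below on it. By Cauchy's estimate, the characteristic function of $\log S_L$ is
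$$e^{-k[f(t+i\xi)-f(t)]}(1+O(|\xi|)),\qquad|\xi|\le c.$$
By Taylor's formula, that of $(\log S_L+kf'(t))/\sqrt{kv(t)}$ differs from $e^{-s^2/2}$ by at most $Ck^{-1/2}(|s|+|s|^3)e^{-s^2/4}$ for $|s|\le c\sqrt k$. Esseen's smoothing inequality ([9], Section XVI.3) gives the first claim, and (2.8) follows. The last claim follows from $S_1\approx\mathbb Q(\sigma_2^{k+1})$. □

LEMMA 2.4. *Let $X,Y$ be independent blocks with laws $\mathbb P,\mathbb Q$, and let $D=D(X,Y)$. Then $\mathbb E[D\mid X]=KS_K(X)$. Uniformly for $t$ in compact subsets of $(0,1]$,*
$$\mathbb E\big[\,\mathbb E[D(D-1)\mid X]^t\,\big]\le CK^4e^{-k(f(t)+c)}.$$

PROOF. The identity follows from (2.5). For the inequality, fix $(a,b)\ne(a',b')$, and let $r(x)$ be the probability that both are heads, given $X=x$. Since $u\mapsto u^t$ is subadditive, it suffices to show $\mathbb E\,r(X)^t\le Ce^{-k(f(t)+c)}$.

If $|b-b'|\ge k/2$, the second head prescribes at least $k/2$ letters of $Y$ outside $[b+1,b+k]$. Hence $r(x)\le\rho^{k/2}\mathbb Q(x_{a+1}^{a+k})$, and (2.3) applies.

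Let $|b-b'|<k/2$, and put $d=(a'-b')-(a-b)$. If $d=0$, the mismatch required by one head lies inside the match required by the other, so $r=0$. If $d\ne0$, the two matches overlap in $Y$ and force $x_i=x_{i+d}$ for all $i$ in a fixed interval of at least $k/2$ sites. Call this event $B$, so that $r(x)\le\mathbb Q(x_{a+1}^{a+k})\mathbb 1_B(x)$.

Consider the probability measure on blocks proportional to $\mathbb P(x)\mathbb Q(x_{a+1}^{a+k})^t$. Changing one letter changes this weight by a bounded factor, so the measure has finite energy with uniform constants. Revealing the letters from left to right shows that it gives $B$ probability at most $e^{-ck}$. Its normalizing constant is $\approx e^{-kf(t)}$, which finishes the proof. □

**3. The distribution of the number of shift-matches.** In this section $\mathbb Q=\mathbb P$, so that $f(1)=2\alpha$. Let $\kappa=\alpha^{-1}\log n$, and with $A$ as in (2.7) put
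$$\lambda=\tfrac12An^2e^{-2\alpha k}.$$

THEOREM 3.1. *Let $Z$ be Poisson with mean $\lambda$. Let $\nu_1,\nu_2,\dots$ be independent of each other and of $Z$, each taking the value $l\ge1$ with probability $(1-e^{-2\alpha})e^{-2\alpha(l-1)}$. Uniformly for $|k-\kappa|\le\kappa^{1/3}$,*
$$d_{TV}\big(N(\sigma,n,k),\ \nu_1+\dots+\nu_Z\big)\le Cn^{-c}.$$
*Consequently, $\sup_{k\ge1}|\mathbb P(M(\sigma,n)<k)-e^{-\lambda}|\to0$.*

PROOF. In this range $e^{\alpha k}=n^{1+o(1)}$.

1. *Short shifts.* For $d\ge k$, (2.1) and (2.3) give $\mathbb P(\sigma_1^k=\sigma_{d+1}^{d+k})\le Ce^{-2\alpha k}$. We claim that for every $d\ge1$,
$$\mathbb P(\sigma_1^k=\sigma_{d+1}^{d+k})\le Ce^{-(\alpha+c)k}.\tag{3.1}$$
A pattern of length $l$ and period $d'$ has the form $(uw)^ru$, where $|uw|=d'$ and $r=\lfloor l/d'\rfloor$. The total probability of these patterns is at most
$$C_r\sum_u\mathbb P(u)^{r+1}\sum_w\mathbb P(w)^r\le C_r'e^{-\alpha_rl}.$$
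If $k/8<d<k$, take $l=k+d$ and $d'=d$. Then $2\le r\le9$, and the bound is at most $Ce^{-9\alpha k/8}$. If $d\le k/8$, take $l=k$ and let $d'$ be a multiple of $d$ in $(k/8,k/4]$. Then $4\le r\le8$, and the bound is at most $Ce^{-\alpha_4k}$. This proves (3.1).

2. *Reduction to heads.* Consider the pairs $0\le i<j\le n$ with $\sigma_{i+1}^{i+k}=\sigma_{j+1}^{j+k}$.

- The expected number with $j-i\le K$ is at most $CnKe^{-(\alpha+c)k}$.
- Among the others, the expected number with $i$ or $j$ irregular is at most $C\lambda k^2/K$.
- The expected number with $j-i>K$ whose match extends to length $2k$ is at most $Cn^2e^{-4\alpha k}$.

All three are negligible, so we may assume that there are no such pairs.

Say that a head $(a,b)$ has *multiplicity* $l\in\{1,\dots,k+1\}$ if the longest common prefix of $x_{a+1}^{a+2k}$ and $y_{b+1}^{b+2k}$ has length $k+l-1$. The pairs counted by $N$ split into maximal runs $(i,j),(i+1,j+1),\dots$. Under our assumption these runs correspond bijectively to the heads between distinct blocks, and the size of a run is the multiplicity of its head. So $N$ is the sum of the multiplicities. This sum is a function of the blocks, which we may now take to be independent.

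3. *Poisson approximation.* By Lemma 2.4 with $t=1$, the quantity $I^2\,\mathbb E[D(D-1)]$ is negligible. Pairs of blocks with several heads can therefore be ignored, both in probability and in the expected number of heads. For $i<j$, let $\chi_{ijl}$ indicate that $X_i,X_j$ have exactly one head, and that its multiplicity is $l$. Call two indicators neighbors if they involve a common block. Each indicator is independent of the family of its nonneighbors.

By [1], Theorem 2, the family $(\chi_{ijl})$ is within $4(b_1+b_2)$ in total variation of independent Poisson variables with the same means. Here $b_1$ is the sum of $\mathbb E\chi\,\mathbb E\chi'$ over ordered pairs of neighbors, and $b_2$ is the sum of $\mathbb E\chi\chi'$ over ordered pairs of distinct neighbors. Distinct indicators with the same $(i,j)$ exclude each other. Hence
$$b_1\le CI^3K^4e^{-4\alpha k},\qquad b_2\le CI^3\,\mathbb E(KS_K)^2\le CI^3K^4e^{-3\alpha_3k}.$$
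Both are negligible, because $\alpha_3>\alpha$.

By (2.7) with $k+l-1$ in place of $k$, a given pair is a head of multiplicity at least $l$ with probability $Ae^{-2\alpha(k+l-1)}(1+O(e^{-ck}))$, for $l\le k+1$. Also $\binom I2K^2$ equals $n^2/2$ up to a negligible relative error. So the means of $\sum_{i<j}\chi_{ijl}$ differ from $\lambda(1-e^{-2\alpha})e^{-2\alpha(l-1)}$ by amounts whose absolute sum over $l\ge1$ is negligible. This proves the first assertion.

The second follows because $\{M(\sigma,n)<k\}=\{N(\sigma,n,k)=0\}$ is monotone in $k$, while $\lambda$ tends to $\infty$ and to $0$ at the two ends of the range. □

**4. Two independent strings.** Now $U$ and $V$ are arbitrary, and $m=m(n)$ satisfies
$$\frac{\log m}{\log(nm)}\to\gamma\in(0,1).$$
We abbreviate $M=M(\sigma,\eta,n,m)$.

4.1. *The three regimes.* By (2.4), $\partial_sF(1,1)+\partial_tF(1,1)>F(1,1)$. So at least one of the inequalities $(1-\gamma)F<\partial_sF$ and $\gamma F<\partial_tF$ holds at $(1,1)$. After exchanging the strings if necessary, we may assume
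$$(1-\gamma)F(1,1)<\partial_sF(1,1).\tag{4.1}$$
We call the problem *subcritical*, *critical* or *supercritical* according as $\gamma$ is smaller than, equal to or larger than $f'(1)/f(1)$. Define
$$\kappa=\min_{0<t\le1}\frac{\log n+t\log m}{f(t)},\tag{4.2}$$
and let $\theta=\theta_n$ be the minimizer.

The derivative of the quotient in (4.2) has the sign of $f(t)/f'(t)-t-\log n/\log m$. The function $f/f'-t$ vanishes at $0$ and has derivative $fv/(f')^2$. Hence $\theta$ is unique, and:

- in the subcritical case, $\theta=1$ and $\log m\le(f'(1)-c)\kappa$ for large $n$;
- in the critical case, $v>0$ and $\theta\to1$;
- in the supercritical case, $v>0$ and $\theta$ converges to a point of $(0,1)$.

In every case
$$\log m\le\kappa f'(\theta),\quad\text{with equality if }\theta<1.\tag{4.3}$$
Moreover, for large $n$,
$$\log n\le(\partial_sF(1,\theta)-c)\,\kappa.\tag{4.4}$$
For $\theta=1$ this follows from (4.1). For $\theta<1$, (4.3) and (2.4) give
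$$\log n=\kappa(f(\theta)-\theta f'(\theta))=\kappa(\partial_sF(1,\theta)-h(1,\theta)).$$

When $v>0$ and $0<t<1$, we define, for $\xi\in\Xi$ and $u\in\mathbb R$,
$$H(t+i\xi)=\lim_{L\to\infty}\frac{A_L(t+i\xi)}L,\qquad \mathcal H_t(u)=\sum_{\xi\in\Xi}\frac{\Gamma(1-t-i\xi)}{t+i\xi}\,H(t+i\xi)\,e^{i\xi u}.\tag{4.5}$$
Lemma 4.4 shows that these exist and that $\mathcal H_t$ is bounded away from $0$ and $\infty$. In the nonlattice case $\mathcal H_t$ is the constant $\Gamma(1-t)H(t)/t$. In the lattice case it is periodic. Let $\Phi$ be the standard normal distribution function.

THEOREM 4.1. *Put $\Lambda=\omega\,nm^\theta e^{-kf(\theta)}$, where $\omega$ is defined as follows.*

1. *In the subcritical case, $\omega=A$.*
2. *In the critical case, $\omega=Ae^{y^2/2}\Phi(\zeta-y)$, where*
$$y=(1-\theta)\sqrt{v(\theta)\kappa},\qquad\zeta=\frac{\kappa f'(\theta)-\log m}{\sqrt{v(\theta)\kappa}}.$$
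3. *In the supercritical case,*
$$\omega=\frac{\mathcal H_\theta(\log m+k\beta)}{\sqrt{2\pi v(\theta)\kappa}}.$$

*Then*
$$\sup_{k\ge1}\big|\mathbb P\otimes\mathbb Q(M<k)-e^{-\Lambda}\big|\to0.\tag{4.6}$$
*More precisely, uniformly for $|k-\kappa|\le\kappa^{1/3}$,*
$$\mathbb P\otimes\mathbb Q(M<k)=e^{-(1+o(1))\Lambda}+O(n^{-c}),\tag{4.7}$$
*and in the subcritical case the term $o(1)$ can be omitted.*

Since $nm^\theta=e^{\kappa f(\theta)}$, the variable $M-\kappa$ is tight in the subcritical case. In the supercritical case,
$$M-\kappa+\frac{\log\log n}{2f(\theta)}\quad\text{is tight.}$$
If $m=n$, then $\theta$ does not depend on $n$ and $\kappa=(1+\theta)f(\theta)^{-1}\log n$. If in addition the problem is critical, then $y=\zeta=0$, and the intensity is exactly half of what the subcritical formula would give.

As an example, let $m=n$, let $\mathbb P$ be fair coin tossing, and let $\mathbb Q$ be coin tossing with parameter $q\in(0,1/2)$. Then $f(t)=\log2-\log(q^t+(1-q)^t)$. The problem is supercritical exactly when the entropy of $\mathbb Q$ is less than $\frac12\log2$, that is, when $q<0.110\ldots$.

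In the proof of the theorem we use the notation
$$\mu=nm^\theta e^{-kf(\theta)}=e^{-f(\theta)(k-\kappa)},\qquad g(x)=1-e^{-x}.$$
For $|k-\kappa|\le\kappa^{1/3}$ we have $\mu=n^{o(1)}$. On $[0,\infty)$ the function $g$ is increasing, concave and subadditive, and $g(x)\le\min(1,x)\le x^\theta$.

4.2. *Poisson approximation.* The first step is the same in all three regimes.

PROPOSITION 4.2. *Let $\Lambda^*=(n/K)\,\mathbb Eg(mS_K)$. Uniformly for $|k-\kappa|\le\kappa^{1/3}$,*
$$\mathbb P\otimes\mathbb Q(M<k)=e^{-\Lambda^*}+O(n^{-c}).$$

PROOF. 1. *Reduction to heads.* For sets of sites $B,B'$, the probability that $\sigma_{a+1}^{a+k}=\eta_{b+1}^{b+k}$ for some $(a,b)\in B\times B'$ is at most
$$|B|\sum_w\mathbb P(w)\min(1,|B'|\mathbb Q(w))\le C|B|\,|B'|^\theta e^{-kf(\theta)}.\tag{4.8}$$
So a match with $a$ or $b$ irregular has probability at most $C\mu(k^2/K)^\theta$, which is negligible. Any match can be slid to the left until $a=0$, $b=0$ or $\sigma_a\ne\eta_b$. Up to a negligible probability, therefore, $M<k$ if and only if no pair $X_i,Y_j$ has a head. We may now take all the blocks to be independent.

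2. *Concentration.* Let $R$ be the conditional probability, given $Y_1,\dots,Y_J$, that $X_1$ has a head with some $Y_j$. The union bound (4.8) gives $I\,\mathbb ER\le C\mu$. The probability that there is no head is $\mathbb E(1-R)^I$. This equals $\mathbb Ee^{-IR}+O(1/I)$, by the elementary inequalities
$$0\le e^{-x}-(1-x/l)^l\le x^2e^{-x}/l\le g(x)/l,\qquad 0\le x\le l,\quad l\ge1.\tag{4.9}$$

Call $w\in\mathcal A^k$ *light* if $n\mathbb P(w)\le e^{-\varepsilon k}$. Define $R'$ like $R$, using only heads whose common pattern is light. For $s>0$,
$$0\le I\,\mathbb E(R-R')\le\sum_{w\text{ not light}}n\mathbb P(w)(m\mathbb Q(w))^\theta\le C\mu\,e^{s\varepsilon k}n^se^{-k[F(1+s,\theta)-F(1,\theta)]}.$$
By (4.4) this is negligible for sufficiently small fixed $s$ and $\varepsilon$, which do not depend on $\delta$.

Let $R'_j$ be $R'$ computed without $Y_j$. Then $R'-R'_j$ is the measure of the set of blocks $x$ that have a light head with $Y_j$ and with no other block of $\eta$. These sets are disjoint, so $\sum_j(R'-R'_j)\le R'$. A union bound over the $K^2$ possible heads gives $R'-R_j'\le K^2e^{-\varepsilon k}/n$. Since $R_j'$ does not depend on $Y_j$, the Efron–Stein inequality ([5], Sections 3.1 and 3.3) yields
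$$\operatorname{Var}(IR')\le I^2\sum_j\mathbb E(R'-R'_j)^2\le\frac{IK^2e^{-\varepsilon k}}n\,I\,\mathbb ER'\le C\mu Ke^{-\varepsilon k}.$$
Thus $\mathbb E|IR-I\,\mathbb ER|$ is negligible. The probability of no head is therefore $e^{-I\,\mathbb ER}$, up to a negligible error.

3. *The mean.* Let $r(x)$ be the probability that $D(x,Y_1)>0$, so that $\mathbb ER=\mathbb E[1-(1-r(X_1))^J]$. By (4.9),
$$I\,\mathbb ER=I\,\mathbb Eg(Jr(X_1))+O(\mu/J).$$
Next, $0\le KS_K(X_1)-r(X_1)\le\mathbb E[D(D-1)\mid X_1]$. By the properties of $g$ and Lemma 2.4,
$$0\le I\,\mathbb Eg(JKS_K)-I\,\mathbb Eg(Jr(X_1))\le CIJ^\theta K^4e^{-k(f(\theta)+c)}\le C\mu K^4e^{-ck}.$$
Finally, $1-IK/n$ and $1-JK/m$ are nonnegative and negligible, and $ug(x)\le g(ux)\le g(x)$ for $0\le u\le1$. Hence $I\,\mathbb ER-\Lambda^*$ is negligible. □

4.3. *Local limit and clustering.* In this subsection $v>0$. Let $\mathcal H_{t,L}$ be the series in (4.5) with $A_L$ in place of $H$. It converges absolutely, since $|A_L(t+i\xi)|\le A_L(t)$ and $\Gamma$ decays exponentially on vertical lines.

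LEMMA 4.3. *Fix $L$ and let $k\to\infty$. Let $t$ stay in a compact subset of $(0,1)$, and let $m>0$ be real with $\log m=kf'(t)+o(\sqrt k)$. Then*
$$\mathbb Eg(mS_L)=\frac{m^te^{-kf(t)}}{\sqrt{2\pi v(t)k}}\big(\mathcal H_{t,L}(\log m+k\beta)+o(1)\big).$$

PROOF. Put $W=mS_L$ and $G(u)=e^{-tu}g(e^u)$, so that $g(W)=W^tG(\log W)$. Both $G$ and $G'$ are integrable, and
$$\widehat G(\xi)=\int G(u)e^{-i\xi u}\,du=\frac{\Gamma(1-t-i\xi)}{t+i\xi}.$$
Let $G_\tau$ be the Fejér mean of $G$, defined by $\widehat G_\tau(\xi)=(1-|\xi|/\tau)_+\widehat G(\xi)$. As $\tau\to\infty$,
$$\varepsilon_\tau:=\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|G-G_\tau|\le\|G-G_\tau\|_1+\|G'-G'_\tau\|_1\to0.$$
The convergence is uniform in $t$, since $G$ and $G'$ depend continuously on $t$ in $L^1$. By (2.8), replacing $G$ by $G_\tau$ changes the expectation by at most $C_L\varepsilon_\tau m^te^{-kf(t)}k^{-1/2}$. By Fourier inversion,
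$$\mathbb E[W^tG_\tau(\log W)]=\frac1{2\pi}\int_{-\tau}^\tau\widehat G_\tau(\xi)\,m^{t+i\xi}\,\mathbb ES_L^{t+i\xi}\,d\xi.$$

Remove small fixed neighborhoods of the finitely many points of $\Xi\cap[-\tau,\tau]$. By Lemma 2.2 and compactness, the remaining integral is $O(m^te^{-k(f(t)+c)})$. Near $\xi_0\in\Xi$, put $\xi=\xi_0+s/\sqrt k$ and apply Lemma 2.2(1). The factor
$$m^{is/\sqrt k}\,e^{-k[f(t+is/\sqrt k)-f(t)]}$$
has modulus at most $e^{-cs^2}$, and for fixed $s$ it equals $e^{-v(t)s^2/2}+o(1)$. By dominated convergence, the neighborhood of $\xi_0$ contributes
$$\frac{m^te^{-kf(t)}}{\sqrt{2\pi v(t)k}}\Big(\widehat G_\tau(\xi_0)A_L(t+i\xi_0)e^{i\xi_0(\log m+k\beta)}+o(1)\Big).$$
Sum over $\xi_0$, and let first $k$ and then $\tau$ tend to infinity. □

To let $L$ grow we need a correlation estimate. For $1\le a\le k$ write $\sigma_2^{a+k+1}=uwu'$, with $|u|=|u'|=a$ and $|w|=k-a$. By (2.1),
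$$\sqrt{q_1q_{1+a}}\approx\mathbb Q(w)\sqrt{\mathbb Q(u)\mathbb Q(u')},\qquad\mathbb P(uwu')\approx\mathbb P(u)\mathbb P(w)\mathbb P(u').\tag{4.10}$$
Hence $\mathbb E(q_1q_{1+a})^{t/2}\approx e^{-(k-a)f(t)-2af(t/2)}$. For $a>k$ the two patterns are disjoint, and the expectation is $\approx e^{-2kf(t/2)}$. Strict concavity and $f(0)=0$ give $2f(t/2)>f(t)$. Therefore, uniformly for $t$ in compact subsets of $(0,1]$,
$$\mathbb E(q_1q_{1+a})^{t/2}\le Ce^{-kf(t)-c\min(a,k)}.\tag{4.11}$$

LEMMA 4.4. *The limits $H(t+i\xi)$ in (4.5) exist. Uniformly for $u\in\mathbb R$ and for $t$ in compact subsets of $(0,1)$, we have $\mathcal H_{t,L}(u)-\mathcal H_{t,L-1}(u)\to\mathcal H_t(u)$ as $L\to\infty$, and $\mathcal H_t(u)\approx1$.*

PROOF. Let $z=t+i\xi$ with $\xi\in\Xi$, and set $A_0=0$. For $x,y>0$ and $s\ge0$,
$$(x+y+s)^z-(x+s)^z-(y+s)^z+s^z=z(z-1)\int_0^x\!\!\int_0^y(s+u+u')^{z-2}\,du'\,du.$$
Since $s+u+u'\ge\sqrt{uu'}$, the modulus is at most $C|z|^2(xy)^{t/2}$. Take $x=q_1$, $y=q_{L+1}$ and $s=q_2+\dots+q_L$. Take expectations, use stationarity and (4.11), and let $k\to\infty$ in Lemma 2.2. This gives
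$$|A_{L+1}(z)-2A_L(z)+A_{L-1}(z)|\le C|z|^2e^{-cL}.$$
So $A_L(z)-A_{L-1}(z)$ converges, with error $O(|z|^2e^{-cL})$, and its limit is also the limit $H(z)$ of $A_L(z)/L$. The decay of $\Gamma$ now gives the asserted uniform convergence. It also shows that $\mathcal H_t(u)$ is bounded and jointly continuous. It is real because the terms for $\pm\xi$ are conjugate.

Next we show that $H(t)>0$. For nonnegative numbers, $\max_ix_i\ge\sum_ix_i-\sum_{i<i'}\sqrt{x_ix_{i'}}$. Thus
$$S_{jl}^t\ge\sum_{i\le j}q_{il}^t-\sum_{i<i'\le j}(q_{il}\,q_{i'l})^{t/2}.$$
By (4.11), $A_{jl}(t)\ge j(A_1(t)-Ce^{-cl})$. Fixing a large $l$ and letting $j\to\infty$ gives $H(t)>0$. This settles the nonlattice case.

In the lattice case $\mathcal H_t$ is periodic, with mean $\Gamma(1-t)H(t)/t>0$. Given $u<u'$, choose real $m=m_k$ such that $\log m=kf'(t)+O(1)$ and $\log m+k\beta\equiv u$ modulo the period. Apply Lemma 4.3 to $m$ and to $me^{u'-u}$. Since $g$ is increasing, we get $e^{tu}\mathcal H_{t,L}(u)\le e^{tu'}\mathcal H_{t,L}(u')$. Dividing by $L$ and letting $L\to\infty$ shows that $e^{tu}\mathcal H_t(u)$ is nondecreasing. By periodicity it is positive at arbitrarily negative $u$, hence everywhere. Continuity and periodicity give the uniform lower bound. □

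4.4. *Proof of Theorem* 4.1. Let $k=k(n)$ be any sequence with $|k-\kappa|\le\kappa^{1/3}$. By Proposition 4.2, we must evaluate $\Lambda^*$.

1. *Subcritical case.* For $0<s\le1$ we have $0\le x-g(x)\le x^{1+s}$. Hence, by convexity and (2.3),
$$0\le nm\,\mathbb Eq_1-\Lambda^*\le\frac nK\,\mathbb E(mS_K)^{1+s}\le C\mu K^sm^se^{-k[f(1+s)-f(1)]}.$$
Since $\log m\le(f'(1)-c)\kappa$, this is negligible for small $s$. By (2.7), $\Lambda^*=A\mu+O(n^{-c})$.

2. *Truncation of the clusters.* In the other two cases $v>0$. Put $W_a=mq_a$, $S_0=0$, and
$$\Delta_L=\mathbb Eg(mS_L)-\mathbb Eg(mS_{L-1})=\mathbb E\big[g(W_1)e^{-W_2-\dots-W_L}\big].$$
The second equality uses stationarity. We have $\Lambda^*=(n/K)\sum_{j\le K}\Delta_j$ and $0\le\Delta_a-\Delta_{a+1}\le\mathbb E[g(W_1)g(W_{1+a})]$. Therefore
$$|\Lambda^*-n\Delta_L|\le\frac{nL\Delta_1}K+n\sum_{a=L}^{K}\mathbb E[g(W_1)g(W_{1+a})].\tag{4.12}$$
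The first term is at most $C\mu L/K$.

For the second term put $\overline W=\sqrt{W_1W_{1+a}}$. Then
$$g(W_1)g(W_{1+a})\le\min(1,\overline W^2)\le C\sum_{j\in\mathbb Z}e^{-\theta|j|}\,\overline W^\theta\,\mathbb 1\{j\le\log\overline W<j+1\}.$$
By (4.11), the terms of (4.12) with $a>k/2$ contribute at most $C\mu Ke^{-ck}$ in total. For $a\le k/2$, use (4.10) and fix $u,u'$. The condition $j\le\log\overline W<j+1$ confines $\log\mathbb Q(w)$ to an interval of bounded length, and $|w|\ge k/2$. By the last assertion of Lemma 2.3, the sum over $w$ gains a factor $Ck^{-1/2}$. Summing over $u,u'$ and $j$, we find that the term with index $a$ contributes at most $C\mu k^{-1/2}e^{-ca}$. Thus, for each fixed $L$,
$$|\Lambda^*-n\Delta_L|\le\mu k^{-1/2}\big(Ce^{-cL}+o(1)\big),\tag{4.13}$$
where $c,C$ do not depend on $L$.

3. *Supercritical case.* By (4.3), $\log m=kf'(\theta)+O(k^{1/3})$. Lemma 4.3 gives
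$$n\Delta_L=\frac\mu{\sqrt{2\pi v(\theta)k}}\Big((\mathcal H_{\theta,L}-\mathcal H_{\theta,L-1})(\log m+k\beta)+o(1)\Big).$$
Let $n\to\infty$ and then $L\to\infty$. By (4.13) and Lemma 4.4, $\Lambda^*/\Lambda\to1$.

4. *Critical case.* Take $L=1$ in (4.13), and let $G(u)=e^{-\theta u}g(e^u)$. Let $\widehat{\mathbb E}$ denote expectation under the probability measure proportional to $q_1^\theta\,d\mathbb P$. Since $A_1(\theta)\to A$, Lemma 2.2 gives
$$\Lambda^*/\mu=(A+o(1))\,\widehat{\mathbb E}\,G(\log W_1)+O(k^{-1/2}).$$
For $1/2\le\theta\le1$ we have $|G(u)-e^{(1-\theta)u}\mathbb 1\{u<0\}|\le e^{-|u|/2}$. By (2.8), we may replace $G(u)$ by $e^{(1-\theta)u}\mathbb 1\{u<0\}$ at a cost $O(k^{-1/2})$. The latter function has total variation at most $2$, so Lemma 2.3 yields
$$\widehat{\mathbb E}\,G(\log W_1)=\Psi(y',\zeta')+O(k^{-1/2}),\qquad\Psi(y,\zeta):=\int_0^\infty e^{-ys}\,\Phi'(s-\zeta)\,ds.$$
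Here $y',\zeta'$ are defined like $y,\zeta$, with $k$ in place of $\kappa$. Thus $y'=(1+o(1))y$ and $\zeta'=(1+o(1))\zeta+o(1)$.

By (4.3), $y,\zeta\ge0$ and $y\zeta=0$. Hence $\Psi(y,\zeta)=e^{y^2/2}\Phi(\zeta-y)\ge c/(1+y)$. Since $\theta\to1$, we have $y=o(\sqrt k)$, so the errors $O(k^{-1/2})$ are $o(\Psi(y,\zeta))$.

It remains to check that $\Psi(y',\zeta')/\Psi(y,\zeta)\to1$, and it suffices to do so along subsequences of three types. If $y=0$, the ratio is $\Phi(\zeta')/\Phi(\zeta)$, which tends to $1$. If $\zeta=0$ and $y$ is bounded, the claim follows from continuity. If $\zeta=0$ and $y\to\infty$, both terms are asymptotic to $1/(y\sqrt{2\pi})$. So again $\Lambda^*/\Lambda\to1$.

This proves (4.7). In every regime $c\kappa^{-1/2}\le\omega\le C$. Hence $\Lambda\to\infty$ uniformly for $k\le\kappa-\kappa^{1/3}+1$, and $\Lambda\to0$ uniformly for $k\ge\kappa+\kappa^{1/3}-1$. Since the probability of $\{M<k\}$ is monotone in $k$, (4.6) follows. □

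**5. Almost sure behavior.** Let $M_n$ be either $M(\sigma,n)$ or $M(\sigma,\eta,n,n)$, and write $\Pr$ for the underlying probability. In the first case put $\theta=1$ and $f(\theta)=2\alpha$. In the second, order the strings as in (4.1). Let $\iota=1/2$ for two strings in the supercritical regime, and $\iota=0$ otherwise. Define
$$k^*(n)=\frac{(1+\theta)\log n-\iota\log\log n}{f(\theta)},\qquad\Lambda_0(n,k)=e^{-f(\theta)(k-k^*(n))}.$$

THEOREM 5.1. *The following statements hold.*

1. *Let $(k_n)$ be a nondecreasing sequence of positive integers. The probability that $M_n\ge k_n$ infinitely often is $0$ if $\sum_nn^{-1}\Lambda_0(n,k_n)$ converges, and $1$ if it diverges.*
2. *There is a constant $C$ such that, almost surely, $M_n\ge k^*(n)-f(\theta)^{-1}\log\log\log n-C$ for all large $n$.*
3. *Almost surely,*
$$\liminf_{n\to\infty}\frac{M_n-k^*(n)}{\log\log n}=0,\qquad\limsup_{n\to\infty}\frac{M_n-k^*(n)}{\log\log n}=\frac1{f(\theta)}.$$

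PROOF. The intensities in Theorems 3.1 and 4.1 are $\approx\Lambda_0(n,k)$. We use these theorems for $|k-\kappa|\le\kappa^{1/3}$, and monotonicity for the other $k$. For large $n$ and all $k$, we obtain
$$c\min(1,\Lambda_0(n,k))-\varepsilon_n\le\Pr(M_n\ge k)\le C\Lambda_0(n,k)+\varepsilon_n,\tag{5.1}$$
where $\varepsilon_n=Ce^{-c(\log n)^{1/3}}$ is summable along $n=2^j$. Since $(k_n)$ is nondecreasing, the series in statement 1 converges if and only if $\sum_j\Lambda_0(2^j,k_{2^j})$ does.

If it converges, (5.1) and the Borel–Cantelli lemma give $M_{2^{j+1}}<k_{2^j}$ for all large $j$. Hence $M_n<k_n$ for all large $n$.

If it diverges, let $E_j$ be the event that there is a match of length $k_{2^j}$ using only sites in $(2^{j-1},2^j]$. By (2.1) and stationarity, the conditional probability of $E_j$ given the letters at the sites $1,\dots,2^{j-1}$ is at least $c\Pr(M_{2^{j-1}}\ge k_{2^j})$. By (5.1) these bounds have infinite sum. Lévy's conditional Borel–Cantelli lemma shows that infinitely many $E_j$ occur almost surely. This proves statement 1.

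For statement 2, take $k=\lfloor k^*(n)-f(\theta)^{-1}\log\log\log n-C'\rfloor$. If $C'$ is large, the intensity is at least $3\log\log n$. Theorem 3.1 or (4.7) then gives $\Pr(M_n<k)\le(\log n)^{-2}+Cn^{-c}$ for large $n$, which is summable along $n=2^j$. Between consecutive powers of $2$ the threshold changes by a bounded amount, and $M_n$ is nondecreasing. Statement 2 follows.

Finally, apply statement 1 to $k_n=\lceil k^*(n)+xf(\theta)^{-1}\log\log n\rceil$, which is eventually nondecreasing. The series is comparable to $\sum_n1/(n(\log n)^x)$, and this identifies the upper limit. The lower limit is at least $0$ by statement 2. It is at most $0$ because $M_n-k^*(n)$ is tight, so that the quotient tends to $0$ almost surely along a subsequence. □
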